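\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pom}{\partial\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Riesz transform bounds and Harnack's inequality]{Riesz transform bounds
and Harnack's inequality: a short proof of uniform rectifiability for
boundaries of 1-sided NTA domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\ree$, $n\ge2$, be a domain with interior Corkscrews, Harnack
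Chains and an Ahlfors-David regular boundary. Hofmann, Martell and Mayboroda
proved that if the Riesz transform is bounded on $L^2(\pom)$, then $\pom$ is
uniformly rectifiable. We give a short proof that does not use harmonic measure.
Exterior Corkscrew points are obtained directly from the divergence theorem,
Harnack's inequality and the pigeonhole principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among Ahlfors-David regular sets, the uniformly rectifiable ones are those on
which every singular integral with a smooth odd kernel is $L^2$ bounded. This is
a theorem of David and Semmes \cite{DS1}, who asked whether it is enough to test
the Riesz transform. Mattila, Melnikov and Verdera \cite{MMV} gave a positive
answer in the plane. In higher dimensions, Hofmann, Martell and Mayboroda
\cite{HMM} gave a positive answer for boundaries of \emph{1-sided NTA domains},
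that is, of connected open sets with the interior Corkscrew and Harnack Chain
properties. The purpose of this note is to give a short proof of their result.

\begin{theorem}[\cite{HMM}]\label{main}
Let $\Omega\subset\ree$, $n\ge2$, be a 1-sided NTA domain whose boundary
$E=\pom$ is Ahlfors-David regular of dimension $n$. Suppose that for all
$f\in L^2(E)$,
\begin{equation}\label{RT}
\sup_{\eps>0}\int_E\bigg|\int_{\{y\in E:\,|x-y|>\eps\}}
\frac{x-y}{|x-y|^{n+1}}\,f(y)\,dH^n(y)\bigg|^2dH^n(x)
\le C_E\int_E|f|^2\,dH^n .
\end{equation}
Then $E$ is uniformly rectifiable, with constants that depend only on $n$, on
$C_E$, and on the Ahlfors-David, Corkscrew and Harnack Chain constants.
\end{theorem}

The difficulty is that nothing is assumed about the exterior
$\Omega_{ext}:=\ree\setminus\overline\Omega$, which a priori could be empty.
With Corkscrew points on both sides of $E$, uniform rectifiability is a
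classical geometric fact \cite{Da,DJ}. We shall show directly that \eqref{RT}
produces the missing exterior Corkscrew points.

We know of two earlier proofs of Theorem \ref{main}. The one in \cite{HMM}
transfers \eqref{RT} to approximating domains and proves a Carleson estimate
weighted by the Green function. It then obtains the $A_\infty$ property of
harmonic measure from the sawtooth and extrapolation techniques of \cite{HM},
and concludes by the main theorem of \cite{HMU}. The other is the proof by
Nazarov, Tolsa and Volberg \cite{NToV} of the full conjecture in codimension
one. It combines a flattening lemma, a variational argument and the BAUP
criterion of \cite{DS2}. Their theorem requires no connectivity, and we do not
recover it. A solution in the remaining codimensions has recently been announced
in \cite{O}.

Our proof uses none of these results. It needs no harmonic measure, dyadic
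cubes, auxiliary domains or weak limits. Apart from the standard equivalence
between definitions of uniform rectifiability, we quote two classical theorems,
both of which are also used in \cite{HMM}: the $L^2$ bound for maximal singular
integrals, and the two-sided Corkscrew criterion just mentioned.

Several of the ideas have precedents. Lemma \ref{osc} is a pointwise form of a
computation in \cite[Lemma 5.10]{HM}, which goes back to \cite{DS2} and is used
again in \cite{HMM}. Azzam, Hofmann, Martell, Nystr\"om and Toro \cite{AHMNT}
used that computation to show that a 1-sided NTA domain has exterior Corkscrews
if its boundary is \emph{already known} to be uniformly rectifiable. Their
argument is the closest in outline to ours, but it starts from the square
function estimate \eqref{sf}, which here is the conclusion. Lemma \ref{bounded}
is a quantitative version of blowing up at a density point of a set where the
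maximal transform is bounded, as in Vihtil\"a \cite{Vi}, and it is proved by the
usual counting argument for porous sets. Finally, Step 2 is a finite version of
the device of passing to a limit in which a Riesz transform attains its maximal
modulus off the support of the measure. Jaye and Nazarov \cite[Section 8]{JN}
used that device for reflectionless measures.

\subsection{Notation and Definitions}

\begin{itemize}
\item Constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend
only on the parameters listed in Theorem \ref{main}. We call such constants
\emph{uniform}. Any further dependence is indicated.

\item $B(X,r)$ is an open ball of $\ree$, and $\lambda B$ is the concentric
dilate of a ball $B$. For $x\in E$ we put $\Delta(x,r):=E\cap B(x,r)$.

\item We write $\delta(X):=\dist(X,E)$ and $\sigma:=H^n|_E$, where $H^n$ is
Hausdorff measure. The Lebesgue measure of $A\subset\ree$ is $|A|$.

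\item With $K(X):=X/|X|^{n+1}$, we set, for $x\in E$,
\[
R_\eps f(x):=\int_{|x-y|>\eps}K(x-y)f(y)\,d\sigma(y),\qquad
R_*f(x):=\sup_{\eps>0}|R_\eps f(x)|.
\]
\end{itemize}

\begin{definition}[\textbf{Corkscrew condition}, \cite{JK}]\label{cork}
$\Omega$ has the (interior) Corkscrew property if there is $c_0\in(0,1)$ such
that $\Omega\cap B(x,r)$ contains a ball of radius $c_0r$ whenever $x\in E$ and
$0<r<\diam E$. The exterior Corkscrew property is the same statement for
$\Omega_{ext}\cap B(x,r)$.
\end{definition}

\begin{definition}[\textbf{Harnack Chain condition}, \cite{JK}]\label{chain}
$\Omega$ has the Harnack Chain property if there are $C_1\ge1$ and a function
$\Lambda\mapsto C(\Lambda)$ for which the following holds. If $\rho>0$,
$\Lambda\ge1$, and $X,Y\in\Omega$ satisfy $\delta(X),\delta(Y)\ge\rho$ and
$|X-Y|<\Lambda\rho$, then there are open balls $B_1,\dots,B_\ell\subset\Omega$,
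with $\ell\le C(\Lambda)$, such that $X\in B_1$, $Y\in B_\ell$, consecutive
balls meet, and
\[
C_1^{-1}\diam B_k\le\dist(B_k,E)\le C_1\diam B_k,\qquad 1\le k\le\ell .
\]
\end{definition}

\begin{definition}[\textbf{Ahlfors-David regularity}]
A closed set $E$ is ADR if $\sigma(\Delta(x,r))\approx r^n$ for all $x\in E$ and
$0<r<\diam E$.
\end{definition}

The upper bound then extends to all centers and radii. Summing over dyadic
annuli, we obtain the second of the two estimates
\begin{equation}\label{growth}
\sigma(B(X,t))\lesssim t^n,\qquad
\int_{|X-y|>t}\frac{d\sigma(y)}{|X-y|^{n+1}}\lesssim\frac1t,
\qquad X\in\ree,\ t>0 .
\end{equation}

\begin{definition}[\textbf{Uniform Rectifiability}]
An ADR set $E$ is UR if there are $c,C>0$ such that, for all $x\in E$ and
$0<r<\diam E$, some $C$-Lipschitz image of a ball of radius $r$ in
$\mathbb R^n$ meets $\Delta(x,r)$ in a set of measure at least $cr^n$.
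\end{definition}

By \cite{DS1,DS2}, this is quantitatively equivalent to the condition taken as
the definition in \cite{HMM}, namely
\begin{equation}\label{sf}
\iint_{B(x,r)}|\nabla^2\mathcal S1(X)|^2\,\delta(X)\,dX\le Cr^n,
\qquad x\in E,\ 0<r\le\diam E,
\end{equation}
where $\mathcal S$ is the harmonic single layer potential on $E$.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}

We first state the two results that we quote. One is the standard consequence of
Cotlar's inequality; see, for instance, \cite{NTrV}.

\begin{theorem}\label{cotlar}
If $E$ is ADR and \eqref{RT} holds, then
$\|R_*f\|_{L^2(\sigma)}\le C\|f\|_{L^2(\sigma)}$, where $C$ depends only on $n$,
$C_E$ and the ADR constant.
\end{theorem}

The other is purely geometric. Its hypothesis is the ``Condition B'' of Semmes
\cite{Se}.

\begin{theorem}[{\cite{Da,DJ}; see also \cite[Section 2]{Ba}}]\label{twosided}
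Let $E\subset\ree$ be ADR and let $c>0$. Suppose that every ball $B(x,r)$, with
$x\in E$ and $0<r<\diam E$, contains two balls of radius $cr$ that lie in
different components of $\ree\setminus E$. Then $E$ is UR, with constants
depending only on $n$, $c$ and the ADR constant.
\end{theorem}

The Harnack Chain condition will enter only through the next lemma.

\begin{lemma}\label{harnack}
For each $\tau\in(0,1)$ there is $L\ge2$, depending only on $\tau$, $n$ and the
Harnack Chain constants, with the following property. Let $X,Y\in\Omega$ satisfy
$|Y-X|<2\delta(X)$ and $\delta(Y)\ge\tau\delta(X)$, and set
\[
U(X):=\big\{Z\in\Omega:\ |Z-X|\le(L-1)\,\delta(X),\ \
\delta(Z)\ge\delta(X)/L\big\}.
\]
Then $Y\in U(X)$. Moreover, $h(Y)\le L\,h(X)$ for every function $h$ that is
harmonic in $\Omega$ and non-negative on $U(X)$.
\end{lemma}

\begin{proof}
Take the chain $B_1,\dots,B_\ell$ of Definition \ref{chain}, with
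$\rho=\tau\delta(X)$ and $\Lambda=2/\tau$, and let $r_k$ be the radius of $B_k$.
On $B_k^*:=(1+1/C_1)B_k$ we have $r_k/C_1\le\delta\le(2C_1+3)r_k$. Hence
$B_k^*\subset\Omega$, $r_1\approx\delta(X)$ and $r_{k+1}\approx r_k$. Since
$\ell\le C(2/\tau)$, every $r_k$ is comparable to $\delta(X)$, with constants
depending on $\tau$. Thus all the $B_k^*$ lie in $U(X)$ if $L$ is large.
Harnack's inequality in $B_k^*$ gives $\sup_{B_k}h\le C\inf_{B_k}h$, so that
$h(Y)\le C^\ell h(X)$. It remains to take $L\ge C^{C(2/\tau)}$.
\end{proof}

\subsection{Scheme of the proof}\label{scheme}

Given a ball centered on $E$, of radius less than $\diam E$, we want to find
inside it a ball of comparable radius that lies in $\Omega_{ext}$. The
hypotheses are invariant under translations and dilations. We may therefore
assume that the given ball is $B(0,1)$, with $0\in E$ and $\diam E>1$. Put
$\Delta_0:=\Delta(0,1)$ and
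\[
v(X):=\int_{\Delta_0}K(X-y)\,d\sigma(y),\qquad X\in\ree\setminus E .
\]

In Step 1 we find a region, spanning as many scales as we wish, on which $|v|$
is bounded by a fixed constant. In Step 2 we choose a point $X\in\Omega$ of that
region at which $|v|$ almost has a local maximum. By Harnack's inequality, $v$ is
then almost constant on the part of $\Omega$ near $X$ that is not too close to
$E$. But the divergence of $v$ is a multiple of surface measure, so $v$ has to
oscillate near $X$, at a definite distance from $E$. The oscillation must
therefore take place in $\Omega_{ext}$. Step 3 is an application of Theorem
\ref{twosided}.

We record the elementary properties of $v$ that we need. Its components are
harmonic in $\ree\setminus E$. For a measurable set $A$ of finite measure,
splitting the integral at $|Y-y|=|A|^{1/(n+1)}$ gives
\begin{equation}\label{rearr}
\iint_A\frac{dY}{|Y-y|^n}\lesssim|A|^{1/(n+1)},\qquad y\in\ree .
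\end{equation}
In particular $v\in L^1_{loc}(\ree)$; note that $|E|=0$. The distributional
divergence of $K$ is $\kappa$ times the unit mass at the origin, where $\kappa$
is the area of the unit sphere. By Fubini's theorem,
\begin{equation}\label{div}
\kappa\int_E\Phi\,d\sigma=-\iint v\cdot\nabla\Phi\,dY,
\qquad\Phi\in C_0^\infty(B(0,1)).
\end{equation}

Next let $z\in E$, $Y\notin E$ and $|Y-z|\le t$. For $|y-z|>2t$ we have
$|K(Y-y)-K(z-y)|\lesssim t\,|y-z|^{-n-1}$. Hence, by \eqref{growth},
\begin{equation}\label{cz1}
|v(Y)-R_{2t}1_{\Delta_0}(z)|\lesssim
1+\int_{|y-z|\le2t}\frac{d\sigma(y)}{|Y-y|^n}.
\end{equation}
The last integral is at most $C(t/\delta(Y))^n$. So, for $X\notin E$ and
$z\in E$,
\begin{equation}\label{cz2}
|v(X)-R_{2t}1_{\Delta_0}(z)|\lesssim1
\qquad\text{if } t=|X-z|\le2\delta(X).
\end{equation}

\subsection{Step 1: Passing to a region where $v$ is bounded}

This is the only step that uses \eqref{RT}. It is essential that the constant
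$M$ below does not depend on $\eta$.

\begin{lemma}\label{bounded}
There is a uniform constant $M$ with the following property. For each
$\eta\in(0,1)$ there are $x\in\Delta(0,1/8)$ and $s\in[c_\eta,1/8)$ such that
\begin{equation}\label{good}
|v(X)|\le M\qquad\text{whenever } |X-x|\le s \text{ and } \delta(X)\ge\eta s .
\end{equation}
Here $c_\eta>0$ depends only on $\eta$ and on uniform constants.
\end{lemma}

\begin{proof}
By Theorem \ref{cotlar} and Chebyshev's inequality, there is a uniform $M_0$
such that the set
\[
F:=\{z\in\Delta(0,1/8):\ R_*1_{\Delta_0}(z)\le M_0\}
\]
satisfies $\sigma(F)\ge\frac12\sigma(\Delta(0,1/8))\gtrsim1$. Write
$d(X):=\dist(X,F)$. By \eqref{cz2}, there is a uniform $M$ such that
\begin{equation}\label{cone}
|v(X)|\le M\qquad\text{whenever } d(X)<2\delta(X).
\end{equation}

Call $s\in(0,1/8)$ \emph{bad} if \eqref{good} fails for every $x\in F$, and set
\[
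A_s:=\{y\in E:\ \eta s/2<d(y)<3s\}\subset\Delta_0 .
\]
We claim that $\sigma(A_s)\gtrsim\eta^n$ if $s$ is bad. Given $x\in F$, pick $X$
with $|X-x|\le s$, $\delta(X)\ge\eta s$ and $|v(X)|>M$. Let $z$ be a point of
$E$ nearest to $X$. Then $|z-x|\le2s$, and \eqref{cone} gives
\[
d(z)\ge d(X)-\delta(X)\ge\delta(X)\ge\eta s .
\]
Hence $\Delta(z,\eta s/2)\subset A_s\cap B(x,3s)$. By ADR, Fubini's theorem and
\eqref{growth},
\[
(\eta s)^n\sigma(F)\lesssim\int_F\sigma\big(A_s\cap B(x,3s)\big)\,d\sigma(x)
\lesssim s^n\sigma(A_s),
\]
which proves the claim.

Now let $s_k:=(\eta/8)^k$, $k\ge1$. The sets $A_{s_k}$ are pairwise disjoint
subsets of $\Delta_0$, so at most $C\eta^{-n}$ of the $s_k$ are bad. Thus some
$s_k$ with $k\le C\eta^{-n}+1$ is not bad, and the lemma follows.
\end{proof}

\subsection{Step 2: Finding an exterior Corkscrew point}

We begin by showing that $v$ oscillates near every point. Only the ADR property
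is needed for this.

\begin{lemma}\label{osc}
There is a uniform $\tau\in(0,1)$ such that for each $X\in B(0,1/4)\setminus E$
one can find $Y\in\ree\setminus E$ with
\begin{equation}\label{Y}
|Y-X|<2\delta(X),\qquad\delta(Y)\ge\tau\delta(X),\qquad|v(Y)-v(X)|\ge\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $t:=\delta(X)\le|X|<1/4$, and choose $z\in E$ with $|X-z|=t$. Then
$B:=B(z,t)\subset B(X,2t)\subset B(0,1)$. Take $\Phi\in C_0^\infty(B)$ with
$\Phi\ge0$, $\Phi=1$ on $\frac12B$ and $|\nabla\Phi|\lesssim1/t$. Since
$\nabla\Phi$ has integral zero, we may subtract the constant vector $v(X)$ from
$v$ in \eqref{div}. By ADR, this gives
\begin{equation}\label{flux}
t^{n+1}\lesssim\iint_B|v(Y)-v(X)|\,dY .
\end{equation}

For $\tau\in(0,1)$, let $\Sigma:=\{Y\in B:\delta(Y)<\tau t\}$. If $Y\in\Sigma$,
then $B(Y,2\tau t)$ lies in $3B$ and contains a ball of radius $\tau t$ centered
on $E$. By ADR and Fubini's theorem,
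\[
(\tau t)^n|\Sigma|\lesssim\iint_\Sigma\sigma(B(Y,2\tau t))\,dY
\lesssim(\tau t)^{n+1}\sigma(3B),
\]
so $|\Sigma|\lesssim\tau t^{n+1}$. Compare both $v(Y)$ and $v(X)$ with
$R_{2t}1_{\Delta_0}(z)$, using \eqref{cz1} and \eqref{cz2}, and then apply
\eqref{rearr}. We obtain
\[
\iint_\Sigma|v(Y)-v(X)|\,dY\lesssim|\Sigma|+t^n|\Sigma|^{1/(n+1)}
\lesssim\tau^{1/(n+1)}\,t^{n+1}.
\]
If no $Y$ satisfies \eqref{Y}, then $|v-v(X)|<\tau$ on $B\setminus\Sigma$, and
\eqref{flux} yields $1\lesssim\tau+\tau^{1/(n+1)}$. This is false when $\tau$ is
a small enough uniform constant.
\end{proof}

We now fix the constants. Take $M$ from Lemma \ref{bounded}, $\tau$ from Lemma
\ref{osc}, the corresponding $L$ from Lemma \ref{harnack}, and $c_0$ from
Definition \ref{cork}. Let $N$ be the least positive integer with
\begin{equation}\label{N}
3LM^2/N<\tau^2,
\end{equation}
and put $\eta:=c_0L^{-2N}$. All of these constants are uniform. Let $x$ and $s$
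be given by Lemma \ref{bounded} for this $\eta$. Set $\rho:=L^{-N}s$ and
\[
W_j:=\big\{X\in\Omega:\ |X-x|\le L^j\rho,\ \ \delta(X)\ge c_0L^{-j}\rho\big\},
\qquad0\le j\le N .
\]
These are compact subsets of $\Omega\cap B(0,1/4)$, and they increase with $j$.
The Corkscrew condition shows that $W_0$ is not empty, and \eqref{good} shows
that $|v|\le M$ on $W_N$. Since $\delta(X)\le|X-x|$, every $Z\in U(X)$ satisfies
$|Z-x|\le L|X-x|$ and $\delta(Z)\ge\delta(X)/L$. Hence
\begin{equation}\label{nest}
U(X)\subset W_{j+1}\qquad\text{for } X\in W_j,\ 0\le j<N .
\end{equation}

The numbers $m_j:=\max_{W_j}|v|$ satisfy $0\le m_0\le\dots\le m_N\le M$. So
there is $j<N$ with
\[
m_{j+1}-m_j\le M/N .
\]
Choose $X\in W_j$ and a unit vector $e$ such that $v(X)=m_je$. Let $Y$ be the
point that Lemma \ref{osc} associates to $X$.

\emph{We claim that $Y\notin\Omega$.} Suppose that $Y\in\Omega$. The function
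\[
h:=m_{j+1}-e\cdot v
\]
is harmonic in $\Omega$ and non-negative on $W_{j+1}$, and $h(X)\le M/N$. By
\eqref{nest} and Lemma \ref{harnack}, we have $Y\in W_{j+1}$ and
$h(Y)\le LM/N$. Therefore
\begin{align*}
|v(Y)-v(X)|^2&=|v(Y)|^2+m_j^2-2m_j\,e\cdot v(Y)\\
&\le m_{j+1}^2+m_j^2-2m_j\big(m_{j+1}-h(Y)\big)\\
&=(m_{j+1}-m_j)^2+2m_j\,h(Y)\ \le\ 3LM^2/N .
\end{align*}
In view of \eqref{N}, this contradicts \eqref{Y}. The claim is proved.

By \eqref{Y}, the ball $B(Y,\tau\delta(X))$ does not meet $E=\pom$. Its center is
not in $\Omega$, so it lies in $\Omega_{ext}$. It is contained in
$B(X,3\delta(X))\subset B(0,1)$, because $\delta(X)\le|X|<1/4$. Finally,
$X\in W_N$ gives $\delta(X)\ge\eta s\ge\eta c_\eta$. We have shown that
\begin{equation}\label{ext}
B(Y,c_1)\subset\Omega_{ext}\cap B(0,1),\qquad c_1:=\tau\eta c_\eta,
\end{equation}
and $c_1$ is a uniform constant.

\subsection{Step 3: $E$ is UR}

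Undoing the normalization of Subsection \ref{scheme}, we see from \eqref{ext}
that every ball $B(x,r)$, with $x\in E$ and $0<r<\diam E$, contains a ball of
radius $c_1r$ in $\Omega_{ext}$. By hypothesis it also contains a ball of radius
$c_0r$ in $\Omega$. Since $\ree\setminus E$ is the disjoint union of the open
sets $\Omega$ and $\Omega_{ext}$, these two balls lie in different components of
$\ree\setminus E$. By Theorem \ref{twosided}, $E$ is UR with uniform constants.
This proves Theorem \ref{main}. \qed

\begin{remark}
The proof shows that $\Omega$ has Corkscrews on both sides, so that it is a
chord-arc domain. Since UR sets satisfy \eqref{RT} by \cite{DS1}, we also
recover the main theorem of \cite{AHMNT} for $n\ge2$.
\end{remark}

\end{document}
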